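\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\mean}[1]{\langle #1 \rangle}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{The depinning law of an elastic interface\\ in a periodic medium}
\author{Claude}
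\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interface evolving by $g_t=-(-\Delta)^{1/2}g+\varphi(x,g)+F$ in a periodic medium is pinned up to a force $F^*$ and moves with a velocity $v(F)>0$ above it. Dondl and Bhattacharya proved this and observed numerically that $v$ is of order $(F-F^*)^{1/2}$. We show, with no non-degeneracy assumption, that $v$ is the velocity of a scalar ordinary differential equation: up to constant factors for Lipschitz media, and up to a factor $1+o(1)$ at the threshold for $C^1$ media. This gives optimal bounds on $v$, a necessary and sufficient condition for the square-root law, and all exponents of analytic media. We then allow an arbitrary mean slope. For a generic smooth medium, the square-root law holds if and only if the slope is rational. At an irrational slope it fails in every Lipschitz medium.
\end{abstract}

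\section{Introduction}

Phase boundaries, dislocations and crack fronts are held back by the heterogeneities of the material they cross. They rest under a small load and slide under a large one, and a macroscopic theory needs to know how the sliding sets in. For a nearly flat martensitic phase boundary, written as the graph of a function $g$ of $x\in\R^n$, Dondl and Bhattacharya~\cite{DB} obtained the model
\begin{equation}\label{eq:model}
g_t=-(-\Delta)^{1/2}g+\varphi(x,g)+F .
\end{equation}
Here $\varphi$ is the periodic force exerted by the medium and $F$ is the applied load. They proved that stationary solutions exist up to a threshold $F^*$, and that for $F>F^*$ there is a space-time periodic solution, whose velocity we denote by $v(F)$. Their theorem contains no estimate of $v$.

A guide to the answer is the motion of a single particle with drag $m$ against a periodic resistance $\mu$,
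\begin{equation}\label{eq:ode}
m(c)\,\dot c=F-\mu(c),\qquad \frac1v=\int_0^1\frac{m(c)\dd c}{F-\mu(c)} .
\end{equation}
Its threshold is $F^*=\max\mu$. With $\eps=F-F^*$, a quadratic maximum of $\mu$ gives a velocity of order $\sqrt\eps$, a corner gives $1/|\log\eps|$, and a plateau gives $\eps$. As noted in~\cite{DB}, all three laws occur in~\eqref{eq:model} when $\varphi$ does not depend on $x$. For smooth non-degenerate obstacles, the simulations of~\cite{DB} support the square-root law.

The closest rigorous result is that of Dirr and Yip~\cite{DY}, who proved the square-root law for the local equation $g_t=\Delta g+\varphi+F$ under a non-degeneracy assumption; see~\cite{FI} for a recent account of the literature. The mechanism is a saddle-node bifurcation, familiar from fronts in lattices~\cite{CB}. Reductions of bistable reaction-diffusion fronts to one-dimensional flows are studied in~\cite{ST,DLX}. For interfaces with a mean slope, Monneau and Patrizi~\cite{MP} constructed an effective velocity in the Peierls--Nabarro model and showed that it is continuous and monotone in the load. Simulations of incommensurate chains by Coppersmith and Fisher~\cite{CF} show non-trivial critical exponents, which suggests that irrational slopes behave differently from rational ones.

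After preparations in Section~\ref{sec:model}, we show in Section~\ref{sec:reduction} that~\eqref{eq:ode} describes every periodic medium. We define $\mu$ by a static max-min problem. For Lipschitz $\varphi$ the formula for $1/v$ then holds up to constant factors, for all $F>F^*$ (Theorem~\ref{thm:lip}). For $C^1$ media it is asymptotically exact at the threshold, with an explicit drag $m$ (Theorem~\ref{thm:exact}). Nothing is assumed about the number or the degeneracy of the pinned states.

Section~\ref{sec:laws} draws the consequences. The velocity always lies between multiples of $\eps$ and $1/|\log\eps|$. For $C^2$ media $v/\sqrt\eps$ has a finite limit, which we compute, and analytic media have exponent $\frac12,\frac34,\frac56,\dots$ or $1$ (Theorem~\ref{thm:laws}). At each rational slope, the square-root law holds for an open and dense set of media (Theorem~\ref{thm:generic}). These results are proved for $(-\Delta)^s$ with any $0<s\le1$, so they also remove the non-degeneracy assumption in the local case.

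In Section~\ref{sec:irrational} we prove that for~\eqref{eq:model} the square-root law fails at every irrational slope, whatever the medium (Theorem~\ref{thm:irr}). For a generic medium it therefore holds exactly at the rational slopes (Corollary~\ref{cor:final}). For smooth media and almost every slope we obtain $v\le\eps^{1-o(1)}$ if $n\ge2$, where the exponent is optimal, and $v\le \eps^{9/10-o(1)}$ if $n=1$. We do not know whether $9/10$ is optimal, and we do not determine the exponent of an individual medium at an irrational slope.

\section{The model and its solutions}\label{sec:model}

\subsection{Assumptions and basic estimates}

Let $A=(-\Delta)^s$ with $0<s\le1$, let $\Lambda\subset\R^n$ be a lattice, and put $\T=\R^n/\Lambda$. We study
\begin{equation}\label{eq:evol}
g_t+Ag=\varphi(x,g)+F
\end{equation}
under the following assumption, which is slightly weaker than the one in~\cite{DB}.

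\begin{hypothesis}\label{hyp}
The function $\varphi\colon\T\times\R\to\R$ is continuous, $\varphi(x,y+1)=\varphi(x,y)$, and $\varphi$ is Lipschitz in $y$ with a constant $L\ge1$.
\end{hypothesis}

We write $\varphi\in C^k_y$ if the $y$-derivatives up to order $k$ are continuous in $(x,y)$, and $\varphi\in C_y^{1,1}$ if $\varphi\in C^1_y$ and $\varphi_y$ is uniformly Lipschitz in $y$. We call $\varphi$ analytic if it has a continuous extension to some set $\T\times\{|\operatorname{Im}y|<r\}$ that is holomorphic in $y$. Adding a constant to $\varphi$ only shifts $F$, so we do not normalize its mean.

The semigroup $P_t=e^{-tA}$ is convolution with a smooth, even, positive probability density $K_t$. It is analytic on the space $X$ of bounded uniformly continuous functions on $\R^n$~\cite[IX.11]{Yosida}. Let $D\subset X$ be the domain of $A$. If $0\le w\in D$ and $w(x_0)=0$, then $Aw(x_0)=-\lim_{h\to0} h^{-1}P_hw(x_0)\le0$. By~\cite[Section~3.3]{Henry}, initial data in $X$ give unique global mild solutions of~\eqref{eq:evol}, and for $t>0$ these are $C^1$ with values in $X$ and continuous with values in $D$. Since $\varphi(x,y)+Ly$ is nondecreasing in $y$, Duhamel's formula for $A+L$ gives the comparison principle for sub- and supersolutions. These facts and the next lemma need only uniform continuity of $\varphi$ in $x$, and not periodicity.

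\begin{lemma}[Harnack estimates]\label{lem:harnack}
i) If $0\le w\in D$ and $Aw\ge-Lw-\delta$ for a constant $\delta\ge0$, then $P_1w\le e^L(w+\delta)$.\\
ii) If $w$ is the difference of two solutions of~\eqref{eq:evol} and $w(t)\ge0$, then
\[
e^{-Lr}P_rw(t)\le w(t+r)\le e^{Lr}P_rw(t)\qquad\text{for } r\ge0.
\]
\end{lemma}
\begin{proof}
For i) use $w=e^{-L}P_1w+\int_0^1e^{-Lr}P_r(A+L)w\dd r$. For ii) use Duhamel's formula and $|w_t+Aw|\le Lw$.
\end{proof}

Until the end of Section~\ref{sec:laws} all functions of $x$ are defined on $\T$. A bar denotes the average over $\T$, and $L^1$ refers to the normalized measure. Constants $C$ depend only on $n,s,\Lambda,L$. The periodization of $K_1$ is continuous and positive, so
\begin{equation}\label{eq:kernel}
C^{-1}\bar w\le P_1w\le C\bar w\qquad\text{for } w\ge0 .
\end{equation}
Hence $\osc P_1w\le\vartheta\osc w$ for some $\vartheta<1$, and $\norm{u-\bar u}_\infty\le C\norm{Au}_\infty$. In both the uniform norm and the $L^1$ norm, $P_h$ is compact and $\norm{u-P_hu}\le h\norm{Au}$. A set on which $\norm{u}+\norm{Au}$ is bounded is therefore precompact in the same norm.

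\subsection{Space-time periodic solutions}

The load needed to hold a profile $u\in D$ at rest is the function $R[u]=Au-\varphi(\cdot,u)$. We define the \emph{effective resistance} and its maximum by
\begin{equation}\label{eq:mu}
\mu(c)=\sup\Big\{\min_\T R[u]\;:\;u\in D,\ \bar u=c\Big\},\qquad F^*=\max_c\mu(c).
\end{equation}
This is modeled on the max-min formula for a principal eigenvalue~\cite{BNV}. Since $\overline{Au}=0$, we have $|\mu|\le\norm{\varphi}_\infty$. Adding constants to $u$ shows that $\mu$ is $1$-periodic and $L$-Lipschitz. No stationary solution exists for $F>F^*$, and Proposition~\ref{prop:critical} will provide one for $F=F^*$. Thus $F^*$ is the threshold of~\cite{DB,DY}.

The existence statement below is due to~\cite{DY} for $s=1$ and to~\cite{DB} for $s=1/2$. We give a proof because we need monotonicity in time, a property familiar from sliding charge-density waves~\cite{Middleton}.

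\begin{proposition}[Sliding solutions]\label{prop:wave}
For each $F>F^*$ there are $v=v(F)>0$ and a solution of~\eqref{eq:evol} on $\T\times\R$ with $g(t+1/v)=g(t)+1$. Its speed $q=g_t$ is positive and satisfies
\begin{equation}\label{eq:q}
\max_\T q(t)\le C\min_\T q(t),\qquad |\log\bar q(t)-\log\bar q(t')|\le L|t-t'| .
\end{equation}
\end{proposition}
\begin{proof}
We prescribe $v>0$ and solve for $F$. Given a continuous $\xi$ on $\T\times(\R/v^{-1}\Z)$, put $f=\varphi(x,vt+\xi)$ and let $b$ be the space-time mean of $f$. The equation $\tilde\xi_t+A\tilde\xi=f-b$ has a unique periodic mild solution of mean zero: its spatial average is a primitive of $\bar f-b$, and the remainder is $\int_0^\infty P_r(f-\bar f)(t-r)\dd r$. The map $\xi\mapsto\tilde\xi$ is continuous, and its range is bounded and equicontinuous. By Schauder's theorem it has a fixed point. Then $g=vt+\xi$ solves~\eqref{eq:evol} with $F=v-b$.

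Let $\sigma_0\ge0$ be minimal such that $g(\cdot+\sigma)\ge g$ for all time shifts $\sigma\ge\sigma_0$. If $\sigma_0>0$, the nonnegative periodic function $g(\cdot+\sigma_0)-g$ has mean $v\sigma_0>0$. It is then strictly positive by Lemma~\ref{lem:harnack}~ii), which contradicts minimality. So $q\ge0$. Taking difference quotients, we see that $q$ satisfies the inequalities of Lemma~\ref{lem:harnack}~ii). With~\eqref{eq:kernel} they give $q>0$ and~\eqref{eq:q}.

Consider two such solutions, with parameters $(v,F)$ and $(\tilde v,\tilde F)$, and write them as $h(x,vt)$ and $\tilde h(x,\tilde vt)$. Shift the second variable $\theta$ of $h$ so that $h\le\tilde h$ with equality somewhere. At that point $h_\theta=\tilde h_\theta>0$ and
\[
\tilde F-F=(\tilde v-v)h_\theta+A(\tilde h-h)\le(\tilde v-v)h_\theta .
\]
The same holds with the roles exchanged. Hence $F$ is a well-defined, strictly increasing and continuous function of $v$, and it tends to infinity with $v$.

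For $u\in D$, consider the last time at which $g\le u$. At a contact point $R[u]\le R[g]=F-q$, so $F^*\le F$. At a time when $\bar q=v$ we have $R[g]\ge F-Cv$, so $F^*\ge F-Cv$. Thus $v\mapsto F$ maps $(0,\infty)$ onto $(F^*,\infty)$.
\end{proof}

By comparison with integer translates of $g$, every solution with load $F$ has velocity $v(F)$. We fix one sliding solution for each $F>F^*$ and parametrize it by its mean height:
\[
G_F(c)=g(t)\quad\text{and}\quad V_F(c)=\bar q(t)\qquad\text{when }\bar g(t)=c .
\]
By~\eqref{eq:q}, $V_F$ is $L$-Lipschitz. It is $1$-periodic, and
\begin{equation}\label{eq:period}
\frac1{v(F)}=\int_0^1\frac{\dd c}{V_F(c)} .
\end{equation}

\section{Reduction to a one-dimensional model}\label{sec:reduction}

\subsection{Lipschitz media}

Our first theorem says that the speed of the interface is always comparable to the excess of the load over the effective resistance.

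\begin{theorem}[Reduction up to constants]\label{thm:lip}
Under Hypothesis~\ref{hyp}, for all $F>F^*$ and $c\in\R$,
\begin{equation}\label{eq:speed}
C^{-1}\big(F-\mu(c)\big)\le V_F(c)\le C\big(F-\mu(c)\big).
\end{equation}
In particular,
\[
C^{-1}\int_0^1\frac{\dd c}{F-\mu(c)}\le\frac1{v(F)}\le C\int_0^1\frac{\dd c}{F-\mu(c)} .
\]
Moreover, every $u\in D$ satisfies
\begin{equation}\label{eq:rigid}
\norm{u-G_F(\bar u)}_{L^1}\le C\big(F-\min R[u]\big).
\end{equation}
\end{theorem}
\begin{proof}
The profile $G_F(c)$ is admissible in~\eqref{eq:mu}, so $\mu(c)\ge F-\max q\ge F-CV_F(c)$. This is the lower bound in~\eqref{eq:speed}.

Now let $u\in D$ have mean $c$, and put $\delta=F-\min R[u]>0$. Let $c_0\le c$ be the largest number with $G_F(c_0)\le u$. Put $w=u-G_F(c_0)\ge0$, and let $q$ be the speed of the profile $G_F(c_0)$. Then
\[
Aw=R[u]-(F-q)+\varphi(\cdot,u)-\varphi(\cdot,G_F(c_0))\ge q-\delta-Lw .
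\]
The function $w$ vanishes at some point $x_0$. There $Aw\le0$, so $q(x_0)\le\delta$, and~\eqref{eq:q} gives $V_F(c_0)\le C\delta$. Lemma~\ref{lem:harnack}~i) at $x_0$ and~\eqref{eq:kernel} give $c-c_0=\bar w\le C\delta$. Therefore
\[
V_F(c)\le V_F(c_0)+L(c-c_0)\le C\delta .
\]
Optimizing over $u$ yields the upper bound in~\eqref{eq:speed}. Since $G_F$ increases with $c$, we also have $\norm{u-G_F(c)}_{L^1}\le \bar w+(c-c_0)\le C\delta$.
\end{proof}

\subsection{Critical states}

We call a solution of $R[u]=F^*$ a \emph{critical state}, and we put $Z=\{c:\mu(c)=F^*\}$.

\begin{proposition}[Structure of the critical states]\label{prop:critical}
For each $c\in Z$ there is exactly one critical state $U_c$ of mean $c$. Every $u\in D$ with $R[u]\ge F^*$ is one of the $U_c$, and $U_c<U_{c'}$ everywhere if $c<c'$. If $F_j\downarrow F^*$ and $c_j\to c\in Z$, then $G_{F_j}(c_j)\to U_c$ uniformly.
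\end{proposition}
\begin{proof}
By~\eqref{eq:q} and~\eqref{eq:speed}, $R[G_{F_j}(c_j)]\to F^*$ uniformly. So the profiles $G_{F_j}(c_j)$ are precompact, and since $A$ is closed, each limit is a critical state of mean $c$. If $R[u]\ge F^*$, then $\bar u\in Z$, and~\eqref{eq:rigid} shows that $u$ is the $L^1$ limit of $G_F(\bar u)$ as $F\downarrow F^*$. This proves uniqueness and $U_c\le U_{c'}$. Lemma~\ref{lem:harnack}~i) with $\delta=0$ makes the inequality strict.
\end{proof}

Let $\varphi\in C^1_y$ and $c\in Z$, and consider $\cL=A-a$ with $a=\varphi_y(\cdot,U_c)$. This operator is self-adjoint on $L^2(\T)$ and has compact resolvent. On nonnegative functions $e^{-t\cL}$ lies between $e^{-Lt}P_t$ and $e^{Lt}P_t$, so it improves positivity and maps $L^1$ into $C(\T)$. Hence the lowest eigenvalue $\lambda$ of $\cL$ is simple, with a positive eigenfunction $\psi_c\in D$ that we normalize by $\bar\psi_c=1$. Uniformly on $\T$,
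\[
R[U_c+\sigma\psi_c]=F^*+\sigma\lambda\psi_c+o(\sigma)\qquad\text{as }\sigma\to0 .
\]
Both signs of $\sigma$ are allowed, so the definition of $F^*$ forces $\lambda=0$. We set
\begin{equation}\label{eq:mk}
m(c)=\overline{\psi_c^2}\qquad\text{and, if }\varphi\in C^2_y,\qquad \kappa(c)=\overline{\varphi_{yy}(\cdot,U_c)\,\psi_c^3}\, .
\end{equation}

The next proposition shows that near $Z$ the supremum in~\eqref{eq:mu} is attained on a regular branch of stationary solutions.

\begin{proposition}[Regularity of the resistance]\label{prop:branch}
Let $\varphi\in C^k_y$ with $k\ge1$, and let $c_0\in Z$. Near $c_0$, the function $\mu$ is $C^k$ and there is a $C^k$ curve $c\mapsto U(c)\in D$ with $\overline{U(c)}=c$ and $R[U(c)]=\mu(c)$. Both are analytic if $\varphi$ is. The function $m$ is continuous on $Z$, and if $k\ge2$ then $\kappa=-\mu''\ge0$ on $Z$.
\end{proposition}
\begin{proof}
Let $\cL$, $a$ and $\psi$ belong to $c_0$. The operator $\cL\colon D\to C(\T)$ is a compact perturbation of the isomorphism $A+1$. Its kernel is $\R\psi$, so its range consists of the functions orthogonal to $\psi$. Thus $(w,e)\mapsto(\cL w-e,\bar w)$ is an isomorphism from $D\times\R$ to $C(\T)\times\R$. The implicit function theorem gives a locally unique curve $(U(c),f(c))$ through $(U_{c_0},F^*)$, of the stated regularity, with $R[U(c)]=f(c)\in\R$ and $\overline{U(c)}=c$.

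Clearly $\mu\ge f$. Suppose that $\mu(c_j)>f(c_j)$ for a sequence $c_j\to c_0$. Choose $u_j$ of mean $c_j$ with $R[u_j]>f(c_j)$, and put $w_j=u_j-U(c_j)\neq0$. Applying~\eqref{eq:rigid} to both profiles and letting $F\downarrow F^*$ gives $\norm{w_j}_{L^1}\le C(F^*-f(c_j))\to0$. The functions
\[
a_j=\int_0^1\varphi_y(\cdot,U(c_j)+rw_j)\dd r
\]
are therefore bounded by $L$ and converge to $a$ in measure. Put $z_j=w_j/\norm{w_j}_{L^1}$. Then $\nu_j=(A-a_j)z_j$ is positive and has mean at most $L$, so $\norm{Az_j}_{L^1}\le2L$. Along a subsequence $z_j\to z$ in $L^1$, with $\norm{z}_{L^1}=1$ and $\bar z=0$. It follows that $(a_j-a)z_j\to0$ in $L^1$. Testing
\[
\cL z_j=\nu_j+(a_j-a)z_j
\]
with $\psi>0$ shows that $\nu_j\to0$ in $L^1$. Hence $\cL z_j\to0$ in $L^1$, and $e^{-t\cL}z=z$ for all $t$. So $z$ is a nonzero multiple of $\psi$, which contradicts $\bar z=0$. Thus $\mu=f$ near $c_0$.

For $c\in Z$ near $c_0$ we now have $U(c)=U_c$ and $\mu'(c)=0$. Differentiating $R[U(c)]=\mu(c)$ gives $U'(c)=\psi_c$, so $m$ is continuous. A second derivative at $c_0$ gives $\cL U''-\varphi_{yy}(\cdot,U_{c_0})\psi^2=\mu''$. Testing with $\psi$ yields $\mu''(c_0)=-\kappa(c_0)$.
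\end{proof}

\subsection{Differentiable media}

For $C^1$ media the constants in Theorem~\ref{thm:lip} can be identified at the threshold.

\begin{theorem}[Asymptotically exact reduction]\label{thm:exact}
Let $\varphi\in C^1_y$, and extend $m$ from $Z$ to a positive, continuous, $1$-periodic function in any way. Then
\begin{equation}\label{eq:exact}
\frac1{v(F)}=\big(1+o(1)\big)\int_0^1\frac{m(c)\dd c}{F-\mu(c)}\qquad\text{as }F\downarrow F^* .
\end{equation}
\end{theorem}
\begin{proof}
Let $F_j\downarrow F^*$ and $c_j\to c_0\in Z$, and put $V_j=V_{F_j}(c_j)$. We claim that
\begin{equation}\label{eq:claim}
\big(F_j-\mu(c_j)\big)/V_j\to m(c_0).
\end{equation}
Let $\cL$, $a$ and $\psi$ belong to $c_0$. Let $g_j$ be the sliding solution with $g_j(0)=G_{F_j}(c_j)$, and let $q_j$ be its speed. Since $V_j\to0$, Proposition~\ref{prop:critical} and~\eqref{eq:q} show that $g_j\to U_{c_0}$ uniformly on bounded time intervals.

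Fix $r\ge1$. On $[-r,0]$, the time difference quotients of $g_j$ with step at most one are positive solutions of $|w_t+\cL w|\le\eta_jw$, where $\eta_j\to0$. By comparison, $q_j(0)=(1+o(1))\,e^{-r\cL}q_j(-r)$ uniformly on $\T$. The spectral gap $\gamma>0$ of $\cL$ and the first bound in~\eqref{eq:q} show that $e^{-r\cL}q_j(-r)$ is a positive multiple of $\psi+O(e^{-\gamma r})$, uniformly in $x$ and $j$. Both $q_j(0)/V_j$ and $\psi$ have mean one. Letting $j\to\infty$ and then $r\to\infty$, we conclude that $q_j(0)/V_j\to\psi$ uniformly.

Put $w_j=g_j(0)-U(c_j)$. By~\eqref{eq:rigid} and~\eqref{eq:speed}, $\norm{w_j}_{L^1}\le CV_j$. Both profiles converge uniformly to $U_{c_0}$, so
\[
F_j-q_j(0)-\mu(c_j)=R[g_j(0)]-R[U(c_j)]=\cL w_j+o(1)\,w_j .
\]
Testing with $\psi$ gives $F_j-\mu(c_j)=m(c_0)V_j+o(V_j)$, which is~\eqref{eq:claim}.

By compactness, the ratio of the integrands in~\eqref{eq:period} and~\eqref{eq:exact} is as close to one as we wish if $c$ is near $Z$ and $F$ is near $F^*$. Outside a neighborhood of $Z$ both integrands stay bounded, by~\eqref{eq:speed}. The integrals tend to infinity because $\mu$ is Lipschitz, and~\eqref{eq:exact} follows.
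\end{proof}

\section{Power laws at the threshold}\label{sec:laws}

\subsection{Classification}

The possible depinning laws can now be read off from $\mu$.

\begin{theorem}[Depinning laws]\label{thm:laws}
Assume Hypothesis~\ref{hyp} and write $v=v(F^*+\eps)$.\\
i) For all $\eps>0$ we have $C^{-1}\eps\le v\le C/\log(1+1/\eps)$.\\
ii) If $\varphi\in C^2_y$, then $v/\sqrt\eps$ has a finite limit as $\eps\downarrow0$. The limit is zero if $\kappa$ vanishes somewhere on $Z$. Otherwise $Z\cap[0,1)$ is finite and
\begin{equation}\label{eq:sqrt}
\lim_{\eps\downarrow0}\frac{v}{\sqrt\eps}=\Bigg(\pi\sum_{c\in Z\cap[0,1)}m(c)\sqrt{\frac2{\kappa(c)}}\Bigg)^{-1}>0 .
\end{equation}
iii) If $\varphi$ is analytic, then $v/\eps^\beta$ has a positive finite limit, where $\beta=1-\frac1{2k}$ for an integer $k\ge1$ or $\beta=1$. If $\varphi$ has mean zero and $F^*>0$, then $\beta\ne1$.
\end{theorem}
\begin{proof}
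\textit{i)} For $c_0\in Z$ we have $\eps\le F-\mu(c)\le\eps+L|c-c_0|$. Insert this in Theorem~\ref{thm:lip}.

\textit{ii)} Near $c_0\in Z$ we have $F-\mu(c)=\eps+\frac12(\kappa(c_0)+o(1))(c-c_0)^2$. Also
\[
\int_\R\frac{\dd c}{\eps+\kappa c^2/2}=\pi\sqrt{\frac2{\kappa\eps}} .
\]
If $\kappa(c_0)=0$, it follows from~\eqref{eq:exact} that $\sqrt\eps/v\to\infty$. If $\kappa>0$ on $Z$, the closed set $Z$ is discrete, and summing the contributions of its points gives~\eqref{eq:sqrt}.

\textit{iii)} The set of accumulation points of $Z$ is closed. It is also open, because $\mu$ is analytic near $Z$. So $Z$ is discrete or $Z=\R$. In the first case let $2k$ be the largest order of a zero of $F^*-\mu$. Rescaling by $\eps^{1/(2k)}$ around the zeros of that order in~\eqref{eq:exact} gives $\beta=1-\frac1{2k}$. In the second case~\eqref{eq:exact} gives $\beta=1$. Then $U(1)=U(0)+1$, so
\[
F^*=\int_0^1\overline{R[U(c)]\,U'(c)}\dd c=-\int_0^1\overline{\varphi(\cdot,y)}\dd y ,
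\]
which vanishes if $\varphi$ has mean zero.
\end{proof}

The $x$-independent examples of~\cite{DB} show that both bounds in i) are optimal.

\begin{remark}
Non-degeneracy of the critical points of $\varphi$ does not imply the square-root law. Let $\T=\R/\Z$ and $U(x,c)=c+\frac1{10}\cos2\pi x\,\sin2\pi c$. The map $(x,c)\mapsto(x,U)$ is an analytic diffeomorphism of the two-torus. For $\lambda>0$ define $\varphi$ by
\[
\varphi(x,U(x,c))=AU(x,c)+\lambda\sin^{2k}\pi c .
\]
Since $AU$ is a nonzero multiple of $\cos2\pi x\,\sin2\pi c$, this is an analytic Morse function for small $\lambda$. Any $u\in D$ is touched from below by some $U(\cdot,c)$, and at the contact point $R[u]\le-\lambda\sin^{2k}\pi c$. So $F^*=0$, and $Z=\Z$ by the strict ordering of critical states. The local uniqueness of the branch in Proposition~\ref{prop:branch} gives $\mu(c)=-\lambda\sin^{2k}\pi c$ near $Z$. Thus every exponent $1-\frac1{2k}$ occurs for a Morse function.
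\end{remark}

\subsection{Genericity of the square-root law}

From now on $\varphi$ is $\Z^{n+1}$-periodic, and the interface may have a mean slope $p\in\R^n$. As in the cell problem of~\cite{MP}, we write $g=p\cdot x+u$ with $u$ bounded, the affine part exerting no elastic force. The equation becomes
\begin{equation}\label{eq:tilt}
u_t+Au=\varphi_p(x,u)+F,\qquad\varphi_p(x,y)=\varphi(x,p\cdot x+y).
\end{equation}
It is invariant under the group of translations
\[
\tau_{k,l}u(x)=u(x+k)+p\cdot k-l,\qquad(k,l)\in\Z^n\times\Z .
\]
For $p\in\Q^n$, the function $\varphi_p$ satisfies Hypothesis~\ref{hyp} with $\Lambda=\{k\in\Z^n:p\cdot k\in\Z\}$, so all the preceding results apply. The setting of~\cite{DB} is $p=0$.

\begin{theorem}[The square-root law is generic]\label{thm:generic}
Let $p\in\Q^n$ and $2\le\ell\le\infty$. The set of $\varphi$ for which~\eqref{eq:tilt} obeys the square-root law~\eqref{eq:sqrt} is open and dense in $C^\ell(\R^{n+1}/\Z^{n+1})$. The same holds in the subspace of functions of mean zero.
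\end{theorem}
\begin{proof}
By Theorem~\ref{thm:laws}, the condition is that $\kappa>0$ at all critical states of $\varphi_p$. It is unchanged when a constant is added to $\varphi$, so the second assertion follows from the first.

\emph{Openness.} Let $\varphi_j\to\varphi$ in $C^2$, where $\varphi_j$ has a critical state $U_j$ with mean in $[0,1]$, eigenfunction $\psi_j$, and $\kappa=0$. The thresholds converge by~\eqref{eq:mu}. We have $\psi_j\le e^LP_1\psi_j\le C$, and $AU_j$ and $A\psi_j$ are bounded. A subsequence of $(U_j,\psi_j)$ thus converges uniformly to a critical state for $\varphi$ and its normalized eigenfunction. This state has $\kappa=0$.

\emph{Density.} We may assume $\varphi\in C^\infty$. Fix a critical state $U$. It is smooth, because $U=(1+A)^{-1}(U+\varphi_p(\cdot,U)+F^*)$ and the resolvent gains $2s$ derivatives in the H\"older--Zygmund scale. The function
\[
h(x,y)=\prod_{k\in\Z^n/\Lambda}\sin^2\pi\big(y-p\cdot(x+k)-U(x+k)\big)
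\]
is smooth, nonnegative and $\Z^{n+1}$-periodic. The zero set of $h_p$ is the union of the graphs of the critical states $\tau_{k,l}U$. Different cosets of $\Lambda$ give different means modulo one, hence disjoint graphs by Proposition~\ref{prop:critical}. On each graph exactly one factor vanishes, and so $h_p=\partial_yh_p=0<\partial_y^2h_p$ there.

For $\lambda>0$, the medium $\varphi+\lambda h$ has the load operator $R_\lambda[u]=R[u]-\lambda h_p(\cdot,u)$. Its threshold is still $F^*$, since $R_\lambda\le R$ and $R_\lambda[U]=F^*$. If $R_\lambda[u]=F^*$, then $R[u]\ge F^*$. By Proposition~\ref{prop:critical}, $u$ is critical for $\varphi$, and hence $h_p(\cdot,u)=0$. The perturbation therefore leaves the eigenfunction $\psi$ of $u$ unchanged, and it adds $\lambda\,\overline{\partial_y^2h_p(\cdot,u)\psi^3}>0$ to $\kappa\ge0$. So $\varphi+\lambda h$ lies in the set for every $\lambda>0$.
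\end{proof}

\section{Interfaces with irrational slope}\label{sec:irrational}

In this section $s=1/2$, so that $K_t(x)=c_nt\,(t^2+|x|^2)^{-(n+1)/2}$. We study~\eqref{eq:tilt} in $X$, with $\varphi$ as in Hypothesis~\ref{hyp} for $\Lambda=\Z^n$. Constants may now depend on $n$ and $\varphi$.

For $p\notin\Q^n$, the translates of a critical state occur at a dense set of mean heights, and the moving interface must pass all of them. We show that on first touching one it is already close to it on average, and that it leaves it slowly.

\subsection{Ordered solutions}

We call $u\in X$ \emph{ordered} if $\tau_{k,l}u\ge u$ whenever $p\cdot k\ge l$. This is the Birkhoff property of Aubry--Mather theory; see, e.g.,~\cite{CL}. Constants are ordered, and by comparison~\eqref{eq:tilt} preserves the property.

\begin{lemma}[Bounded oscillation]\label{lem:osc}
Let $u_t+Au=f$ with $u(0)$ constant. Suppose that $u(t)$ is ordered and $\osc f(t)\le B$ for all $t\ge0$. Then the $u(t)$ have a common bound on their oscillation and a common modulus of continuity, both depending only on $n$ and $B$.
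\end{lemma}
\begin{proof}
For an ordered $u$, the choice $l=\lfloor p\cdot k\rfloor$ gives $u(x+k)\ge u(x)-1$ for all $x$ and $k$. So the periodic function $u^\sharp=\sup_ku(\cdot+k)$ lies between $u$ and $u+1$, and
\[
\osc P_1u\le1+\osc P_1u^\sharp\le1+\vartheta\osc u .
\]
Hence $\osc u(t+1)\le\vartheta\osc u(t)+1+B$. As $\osc u(t)\le Bt$, the first claim follows. For the second, note that $u(t)-P_hu(t-h)$ has oscillation at most $Bh$ and that $|\nabla P_hw|\le Ch^{-1}\osc w$.
\end{proof}

The effective velocity is obtained by the usual argument (compare~\cite{MP}). Let $u$ solve~\eqref{eq:tilt} with zero initial data, and let $b(t)$ be its value at $x=0$. Lemma~\ref{lem:osc} and comparison with integer translates of $u$ give $|b(t+t')-b(t)-b(t')|\le C$. Hence there is a number $v_p(F)$ with
\begin{equation}\label{eq:vp}
|u(x,t)-v_p(F)\,t|\le C ,
\end{equation}
where $C$ does not depend on $F$. By comparison, all solutions have this velocity. The function $v_p$ is continuous and nondecreasing, being the uniform limit of $b(t)/t$, and $|v_p(F)-F|\le\norm{\varphi}_\infty$. We define
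\[
F_p^*=\max\{F:v_p(F)=0\}.
\]
For rational $p$, these are the velocity and the threshold used above.

Now let $p\notin\Q^n$. For an integer $N\ge1$ consider the discrepancy
\[
d_N(p)=\sup_I\Big|N^{-n}\,\#\big\{k\in\{0,\dots,N-1\}^n:p\cdot k\in I\big\}-|I|\Big| ,
\]
where $I$ ranges over the arcs of $\R/\Z$. If $p_i$ is an irrational coordinate, then averaging over the other coordinates of $k$ gives $d_N(p)\le d_N(p_i)\to0$. Koksma's inequality~\cite[Ch.~2, Theorem~5.1]{KN} says that the average of a periodic function over these points differs from its integral by at most $d_N$ times its variation over a period.

For an ordered $u$ and fixed $x$, the function $H(\theta)=\sup\{\tau_{k,l}u(x):p\cdot k-l\le\theta\}$ is nondecreasing. It satisfies $H(\theta+1)=H(\theta)+1$ and $u(x+k)=H(p\cdot k)-p\cdot k$. The periodic function $H(\theta)-\theta$ has variation at most $2$. We apply Koksma's inequality to its translates and integrate over $x\in[0,1]^n$. This shows that $u$ has a mean value $\mean u$, and that
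\begin{equation}\label{eq:koksma}
\Big|N^{-n}\int_Qu\dd x-\mean u\Big|\le2d_N(p)
\end{equation}
for every cube $Q=k+[0,N]^n$ with $k\in\Z^n$.

\subsection{A stable critical state}

For $\zeta\in L^2(\R^n)$ let $\cE(\zeta)=\lim_{h\downarrow0}h^{-1}\int\zeta\,(\zeta-P_h\zeta)\in[0,\infty]$ be the quadratic form of $A$. The next proposition replaces the principal eigenfunction of Section~\ref{sec:reduction}. Its proof combines the vanishing discount method of homogenization with a Picone inequality.

\begin{proposition}[Existence of a stable critical state]\label{prop:stable}
There is an ordered $U\in D$ with $AU=\varphi_p(\cdot,U)+F_p^*$. If $\varphi\in C^1_y$, it can be chosen so that $a=\partial_y\varphi_p(\cdot,U)$ satisfies
\begin{equation}\label{eq:stable}
\int a\,\zeta^2\le\cE(\zeta)\qquad\text{for all }\zeta\in L^2(\R^n).
\end{equation}
\end{proposition}
\begin{proof}
Put $B=\norm{\varphi}_\infty+1$. For $0<\eta<1$ solve
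\[
u_t+Au=\varphi_p(x,u)-\eta u,\qquad u(0)=-B/\eta .
\]
By comparison, $u$ is nondecreasing in $t$ and $|\eta u|\le B$. If $p\cdot k\ge l$, then $\tau_{k,l}u$ is a supersolution starting above $u$, so each $u(t)$ is ordered. By Lemma~\ref{lem:osc}, $u(t)$ converges locally uniformly to an ordered $u_\eta\in X$, whose oscillation and modulus of continuity are bounded independently of $\eta$. Passing to the limit in Duhamel's formula gives $u_\eta\in D$ and $(A+\eta)u_\eta=\varphi_p(\cdot,u_\eta)$.

Let $z$ solve~\eqref{eq:tilt} with $F=F_p^*$ and $z(0)=0$. By~\eqref{eq:vp} it is bounded, so there is an integer $j$ with $0\le z+j+F_p^*/\eta\le C$. Then $z+j$ is a supersolution of the equation for $u$, and it starts above $u$ because $|F^*_p|\le B$. Hence $-\eta u_\eta\ge F_p^*-C\eta$. Along a sequence $\eta\to0$, the functions $-\eta u_\eta$ converge to a constant $F_0\ge F_p^*$, and $u_\eta-\lfloor u_\eta(0)\rfloor$ converges locally uniformly to an ordered $U\in X$. As before, $U\in D$ and $AU=\varphi_p(\cdot,U)+F_0$. Thus $v_p(F_0)=0$, and so $F_0=F_p^*$.

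To prove~\eqref{eq:stable}, consider $w=u_\eta-u(t)$. It is bounded, and $w(0)\ge1/\eta$ because $\eta u_\eta\ge-\norm{\varphi}_\infty$. It solves $w_t+Aw=(\tilde a-\eta)w$, where $|\tilde a|\le L$ and $\tilde a(t)\to\partial_y\varphi_p(\cdot,u_\eta)$ pointwise as $t\to\infty$. In particular $\inf w(t)>0$ for each $t$. Symmetrizing in $x$ and $x'$ and using the inequality of arithmetic and geometric means, we get
\[
\iint K_h(x-x')\,\zeta(x)^2\,\frac{w(x')}{w(x)}\ge\iint K_h(x-x')\,\zeta(x)\zeta(x') .
\]
Hence $\int\zeta^2Aw/w\le\cE(\zeta)$, and
\[
\frac{\mathrm d}{\mathrm dt}\int\zeta^2\log w\ge\int(\tilde a-\eta)\zeta^2-\cE(\zeta).
\]
Since $w$ is bounded above, the limit of the right side as $t\to\infty$ cannot be positive. Letting $\eta\to0$ gives~\eqref{eq:stable} by dominated convergence.
\end{proof}

Stability makes the interface leave $U$ slowly under a small excess load. The passage from $L^2$ to $L^\infty$ with a polynomial loss in time follows an idea of Simon~\cite{Simon} for Schr\"odinger semigroups.

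\begin{lemma}[Slow departure]\label{lem:slow}
Let $p\notin\Q^n$ and $\varphi\in C^{1,1}_y$. Let $u$ solve~\eqref{eq:tilt} with $F=F_p^*+\eps$ and $u(0)=U$. There is $\sigma>0$ such that, for small $\eps>0$,
\[
\mean{u(T)}-\mean U\le C\eps T\qquad\text{at the time }T=\sigma\eps^{-2/(n+4)} .
\]
\end{lemma}
\begin{proof}
Let $W$ solve $W_t+AW=aW+1$ with $W(0)=0$. It is nonnegative and nondecreasing in $t$. For $x_0\in\R^n$ and real $N\ge1$ put $\rho(x)=(1+|x-x_0|/N)^{-(n+1)/2}$. Then
\begin{equation}\label{eq:weight}
\int\frac{(\rho(x)-\rho(x'))^2}{|x-x'|^{n+1}}\dd x'\le\frac CN\,\rho(x)^2 .
\end{equation}
By scaling it suffices to check this for $N=1$ and $x_0=0$. Where $|x'-x|\le\frac12(1+|x|)$, use $|\rho(x)-\rho(x')|\le C\rho(x)|x-x'|/(1+|x|)$. Elsewhere bound the numerator by $2\rho(x)^2+2\rho(x')^2$, and use $|x-x'|^{-n-1}\le C\rho(x)^2$ and $\rho\in L^2$ for the second term.

By the symmetry of $K_h$,
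\begin{multline*}
\int\rho^2W\,(W-P_hW)=\int\rho W\big(\rho W-P_h(\rho W)\big)\\
-\frac12\iint K_h(x-x')\big(\rho(x)-\rho(x')\big)^2W(x)W(x') .
\end{multline*}
We divide by $h$ and use $K_h(x)\le c_nh|x|^{-n-1}$, the bound $2W(x)W(x')\le W(x)^2+W(x')^2$, and~\eqref{eq:weight}. In the limit,
\[
\int\rho^2W\,AW\ge\cE(\rho W)-\frac CN\norm{\rho W}_{L^2}^2 .
\]
With~\eqref{eq:stable} this yields
\[
\frac12\frac{\mathrm d}{\mathrm dt}\norm{\rho W}_{L^2}^2\le\frac CN\norm{\rho W}_{L^2}^2+\norm{\rho}_{L^2}\norm{\rho W}_{L^2},
\]
and therefore
\begin{equation}\label{eq:L2}
\norm{\rho W(t)}_{L^2}\le Ct\,N^{n/2}\qquad\text{for }t\le N .
\end{equation}

Let $T\ge1$. By~\eqref{eq:L2} and the Cauchy--Schwarz inequality, the average of $W(T)$ over any cube of side $N\ge T$ is at most $CT$. Moreover, $K_1(x_0-\cdot)/\rho$ is bounded in $L^2$ uniformly in $N\ge1$. Taking $N=T$ gives
\[
W(x_0,T)\le W(x_0,T+1)\le e^L\big(P_1W(T)(x_0)+1\big)\le CT^{1+n/2} .
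\]

Let $M$ be the Lipschitz constant of $\varphi_y$ in $y$, and put $w=\eps e^{t/T}W$. For $T$ as in the statement and $\sigma$ small, we have $Mw\le CM\eps T^{1+n/2}\le1/T$ on $[0,T]$. On this interval,
\[
w_t+Aw\ge aw+w/T+\eps\ge aw+Mw^2+\eps\ge\varphi_p(\cdot,U+w)-\varphi_p(\cdot,U)+\eps .
\]
So $U+w$ is a supersolution, and $u(T)-U\le e\,\eps W(T)$. Averaging over large cubes completes the proof.
\end{proof}

\subsection{Failure of the square-root law}

We can now bound the velocity at an irrational slope.

\begin{theorem}[Depinning at irrational slopes]\label{thm:irr}
Let $s=1/2$ and $p\notin\Q^n$, and write $v=v_p(F_p^*+\eps)$.\\
i) There is a sequence $\eps\downarrow0$, depending only on $p$, along which
\[
v\le\frac{C\sqrt\eps}{|\log\eps|}
\]
for every $\Z^{n+1}$-periodic $\varphi$ satisfying Hypothesis~\ref{hyp}. If $\varphi\in C^{1,1}_y$, then $v\le C\eps^{\frac12+\frac2{n+4}}$ along the same sequence.\\
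ii) For almost every $p$, every $\varphi\in C^{1,1}_y$ and all small $\eps>0$,
\[
v\le C_p\begin{cases}\eps^{9/10}\,|\log\eps|^4&\text{if }n=1,\\ \eps\,|\log\eps|^5&\text{if }n=2,\\ \eps&\text{if }n\ge3.\end{cases}
\]
\end{theorem}
\begin{proof}
Let $U$ be given by Proposition~\ref{prop:stable}, and let $u$ solve~\eqref{eq:tilt} with $F=F_p^*+\eps$ and $u(0)=U$. Then $u_t\ge0$ and each $u(t)$ is ordered. The function $c(t)=\mean{u(t)}$ is nondecreasing, and $c(t)/t\to v>0$. We first show that, for all $T>0$ and all integers $N\ge1$,
\begin{equation}\label{eq:master}
Tv\le c(T)-c(0)+\delta,\qquad\text{where }\delta=CN\eps+4d_N(p).
\end{equation}

Let $\tilde U=\tau_{k,l}U$ with $p\cdot k\ge l$, and let $\tilde t\in[0,\infty)$ be the last time at which $u\le\tilde U$. The function $w=\tilde U-u(\tilde t)$ has infimum zero, and $Aw\ge-Lw-\eps$ because $u_t\ge0$. Choose $x_0$ with $w(x_0)\le\eps$, and a cube $Q\ni x_0$ as in~\eqref{eq:koksma}. Lemma~\ref{lem:harnack}~i) and the formula for $K_1$ give
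\[
N^{-n-1}\int_Qw\le CP_1w(x_0)\le C\eps .
\]
Applying~\eqref{eq:koksma} to $\tilde U$ and to $u(\tilde t)$, we obtain
\begin{equation}\label{eq:close}
c(\tilde t)\ge\mean{\tilde U}-\delta .
\end{equation}
On the other hand, $u(\tilde t+T)\le\tau_{k,l}u(T)$ by comparison, so
\begin{equation}\label{eq:after}
c(\tilde t+T)\le\mean{\tilde U}+c(T)-c(0).
\end{equation}
Since $p\notin\Q^n$, the numbers $\mean{\tilde U}=c(0)+p\cdot k-l$ are dense in $[c(0),\infty)$. Given $t\ge0$, choose $\tilde U$ with $\mean{\tilde U}>c(t)+\delta$. Then $\tilde t>t$ by~\eqref{eq:close}, so the right side of~\eqref{eq:after} bounds $c(t+T)$. Letting $\mean{\tilde U}\downarrow c(t)+\delta$ gives
\[
c(t+T)-c(t)\le c(T)-c(0)+\delta .
\]
Iterating this inequality proves~\eqref{eq:master}.

For a Lipschitz medium, comparison gives $u(T)-U\le\eps e^{LT}$. We take $T=|\log\eps|/(2L)$ in~\eqref{eq:master} and find
\begin{equation}\label{eq:boundlip}
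v\le C\,\frac{\sqrt\eps+N\eps+d_N(p)}{|\log\eps|} .
\end{equation}
For $\varphi\in C^{1,1}_y$ we take $T$ from Lemma~\ref{lem:slow} and find
\begin{equation}\label{eq:boundsmooth}
v\le C\eps+C\eps^{2/(n+4)}\big(N\eps+d_N(p)\big).
\end{equation}

\textit{i)} An irrational coordinate $p_i$ has infinitely many approximations $|p_i-j/N|<N^{-2}$ with $j$ and $N$ coprime. For such $N$, the points $0,p_i,\dots,(N-1)p_i$ of $\R/\Z$ lie within $1/N$ of distinct multiples of $1/N$. Hence $d_N(p)\le3/N$. Take $\eps=N^{-2}$ in~\eqref{eq:boundlip} and~\eqref{eq:boundsmooth}.

\textit{ii)} The Erd\H os--Tur\'an inequality~\cite[Ch.~2, Theorem~2.5]{KN} states that, for every integer $J\ge1$,
\[
d_N(p)\le\frac CJ+C\sum_{j=1}^J\frac1j\prod_{i=1}^n\Big|\frac1N\sum_{k=0}^{N-1}e^{2\pi\mathrm{i}jkp_i}\Big| .
\]
For $N\ge2$, each factor has integral at most $CN^{-1}\log N$ over $p_i\in[0,1]$. With $J=N^n$ we get $\int_{[0,1]^n}d_N\dd p\le CN^{-n}(\log N)^{n+1}$. So the sum of $N^n(\log N)^{-n-3}d_N(p)$ over $N=2,4,8,\dots$ is finite for almost every $p$. For such $p$, choose a power of two $N$ comparable to $\eps^{-1/(n+1)}$ in~\eqref{eq:boundsmooth}. This gives
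\[
v\le C\eps+C_p\,\eps^{\frac2{n+4}+\frac n{n+1}}\,|\log\eps|^{n+3}.
\]
The exponent is $9/10$ for $n=1$, equals $1$ for $n=2$, and exceeds $1$ for $n\ge3$.
\end{proof}

For $n\ge2$ the exponent in ii) cannot be raised, since $v=\eps$ when $\varphi=0$. Together with Theorem~\ref{thm:generic}, part i) determines the range of validity of the square-root law in a generic medium.

\begin{corollary}[Rational versus irrational slopes]\label{cor:final}
Let $s=1/2$, $n\ge1$ and $2\le\ell\le\infty$. For all $\varphi$ in a dense $G_\delta$ subset of $C^\ell(\R^{n+1}/\Z^{n+1})$, and all $p\in\R^n$,
\[
\liminf_{\eps\downarrow0}\frac{v_p(F_p^*+\eps)}{\sqrt\eps}>0\qquad\text{if and only if}\qquad p\in\Q^n .
\]
For rational $p$ the limit exists and is given by~\eqref{eq:sqrt}.
\end{corollary}
\begin{proof}
Intersect the open dense sets of Theorem~\ref{thm:generic} over $p\in\Q^n$ and apply Baire's theorem. Theorem~\ref{thm:irr}~i) covers the remaining slopes.
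\end{proof}

\end{document}
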